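# Optimal quenched Berry–Esseen bounds and Edgeworth expansions from the two-point motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Ovadia and Hafouta used the two-point motion of a random dynamical system to prove a quenched central limit theorem with a small polynomial rate, and a quenched local limit theorem without a rate. Under the spectral hypotheses of their main application, we prove the optimal rate $n^{-1/2}$ and a first-order Edgeworth expansion. For volume-preserving maps with deterministic normalisation, we compute the exact constant at the scale $\sqrt{\log\log n/n}$. For a $C^1$-open class of random diffeomorphisms and observables, including dissipative ones, we prove quenched Edgeworth expansions of every order and a local limit theorem on exponentially short intervals.

## 1. Introduction

### 1.1 Previous results

Let $S_n=\sum_{j<n}A\circ f_\omega^j$ be a Birkhoff sum along a random sequence of maps. A *quenched* limit theorem describes the law of $S_n$ for almost every fixed $\omega$. The *two-point motion* applies the same maps to two independent initial points.

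Ben Ovadia and Hafouta [BH] deduce two main results from estimates on the averaged one-point and two-point characteristic functions. Both use deterministic centring.

* Theorem 2.2 of [BH] is a quenched central limit theorem (CLT) with a rate. In their notation, the exponent is at most $\min\{\zeta,\frac1{2\alpha}-\zeta,\frac12(\eta-\zeta-\frac1\alpha)\}\le\eta/7$. For the value $\eta=1/2$ that they obtain from a spectral gap, the rate is no better than $n^{-1/14}$.
* Theorems 2.6 and 2.8 of [BH] are quenched local limit theorems (LLT) at unit scale, without a rate.

Their main application [BH, §6] is to i.i.d. diffeomorphisms that expand only on average. In the conservative case, DeWitt and Dolgopyat had proved a spectral gap and an annealed Berry–Esseen bound [DD1], and a quenched CLT [DD2]. Auer [Au] derives a quenched CLT, without a rate, from mixing of all orders.

Optimal quenched rates and finer asymptotics are known under hypotheses on each realisation. These include uniform expansion or hyperbolicity [HK, DrH, DoH] and, recently, uniform $\phi$-mixing of Markov chains [HPW]. See [Ha] for rates for non-uniformly expanding maps. These results do not cover diffeomorphisms that expand only on average, for which [BH] is, to my knowledge, the best previous result.

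### 1.2 A general theorem

Let $(\Omega,\mathbb P)$ be any probability space and let $\mathbf P_\omega$ be a measurable family of probability measures. Let $Y_j(\omega,x)$, $j\ge0$, be uniformly bounded real measurable functions, and put $S_n=\sum_{j<n}Y_j$.

Let $\kappa_{k,n}(\omega)$ be the $k$-th cumulant of $S_n$ under $\mathbf P_\omega$, and write $m_n=\kappa_{1,n}$ and $\sigma_n^2=\kappa_{2,n}$. Put
$$F_n(x)=\mathbf P_\omega(S_n-m_n\le x\sigma_n),\qquad \varphi_n(t)=\mathbf E_\omega e^{itS_n},\qquad \psi_n(t)=\mathbb E|\varphi_n(t)|^2 .$$
Thus $\psi_n$ is the characteristic function of $\hat S_n(x,y)=S_n(x)-S_n(y)$ for the averaged two-point motion. We use the following conditions, with constants $C,c>0$, $K\ge1$ and $\rho,\delta\in(0,1)$.

* **(M)** For all $j_1\le\dots\le j_k$ and $1\le l<k$,
$$\mathbb E\big[\operatorname{Cov}_\omega(Y_{j_1}\cdots Y_{j_l},\,Y_{j_{l+1}}\cdots Y_{j_k})^2\big]\le K^k\rho^{\,j_{l+1}-j_l}.$$
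* **(L)** Almost surely, $\kappa_{k,n}=O(n)$ for each $k\ge2$.
* **(G)** $\psi_n(t)\le Ce^{-cnt^2}$ for $|t|\le\delta$.
* **(H)** $\sum_n n\int_{\delta\le|t|\le R}\psi_n(t)\,dt<\infty$ for every $R$.
* **(C)** $\psi_n(t)\le Ce^{-cn}$ for all $|t|\ge\delta$.

Condition (G) is assumed in [BH, Theorem 2.6], and (H) is slightly weaker than the corresponding assumption there. Condition (M) is a multiple-correlation form of the two-point mixing hypothesis of [BH, Theorem 2.10].

We will see that (L) follows from (M) in the *stationary case*. This means that, for some $\mathbb P$-preserving map $T$, the law of $(Y_{j+1})_j$ under $\mathbf P_\omega$ is the law of $(Y_j)_j$ under $\mathbf P_{T\omega}$.

To define the Edgeworth polynomial $Q_{r,n}(z)$, expand $\exp\big(\sum_{k\ge3}\zeta^{k-2}\kappa_{k,n}\sigma_n^{-k}z^k/k!\big)$ in powers of $\zeta$, keep the terms of degree at most $r$, and set $\zeta=1$. With $\Phi$ the standard normal distribution function, let
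$$\mathcal E_{r,n}=Q_{r,n}(-d/dx)\Phi,\qquad p_{r,n}(v)=\sigma_n^{-1}\mathcal E_{r,n}'\big((v-m_n)/\sigma_n\big).$$
So $p_{0,n}$ is the density of $N(m_n,\sigma_n^2)$, and $\mathcal E_{1,n}(x)=\Phi(x)+\frac{\kappa_{3,n}}{6\sigma_n^3}(1-x^2)\Phi'(x)$. In almost sure statements, implied constants may depend on $\omega$.

**Theorem A.** *Assume (M), (L) and (G). Almost surely $\sigma_n^2\asymp n$, and the following hold.*

**(a)** $\sup_x|F_n(x)-\Phi(x)|=O(n^{-1/2})$.

**(b)** *Under (H), $\sup_x|F_n(x)-\mathcal E_{1,n}(x)|=o(n^{-1/2})$. Consequently, if $g$ is continuous with compact support or is the indicator of a bounded interval, then*
$$\mathbf E_\omega\, g(S_n-v)=p_{0,n}(v)\int g+o(n^{-1/2})\quad\text{uniformly in }v\in\mathbb R. \tag{1.1}$$
*If instead the $Y_j$ are integer valued and (H) holds for $R=\pi$, then $\mathbf P_\omega(S_n=v)=p_{0,n}(v)+o(n^{-1/2})$ uniformly in $v\in\mathbb Z$.*

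**(c)** *Under (C), for every $r\ge0$,*
$$\sup_x|F_n(x)-\mathcal E_{r,n}(x)|=O(n^{-(r+1)/2}),$$
*and, uniformly over bounded intervals $I$ of length $|I|\ge e^{-cn/8}$,*
$$\mathbf P_\omega(S_n\in I)=\int_Ip_{r,n}+O\big(|I|\,n^{-(r+2)/2}\big).$$

Conditions (M) and (L) replace the hypotheses of [BH, Theorem 2.2], and I do not claim that they follow from those hypotheses. The next theorem shows that they require no extra assumption in the main application of [BH].

### 1.3 Random diffeomorphisms

Let $M$ be a closed connected Riemannian manifold of volume one, and let $\mu$ be a compactly supported probability measure on $\mathrm{Diff}^1(M)$. Let $\omega=(f_j)_{j\in\mathbb Z}$ be i.i.d. with law $\mu$, and let $f^n_\omega=f_{n-1}\circ\dots\circ f_0$. Take $\mathbf P_\omega=\mathrm{vol}$ and $Y_j=A\circ f_\omega^j$.

On $X=M\times M$, define
$$PG(x,y)=\int G(fx,fy)\,d\mu(f),\qquad P_tG=e^{it\hat A}PG,\qquad \hat A(x,y)=A(x)-A(y).$$
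Fix $s\in(0,1)$. Write $\|\cdot\|$ for the Gagliardo norm of the Sobolev space $H^s(X)$, which is (4.1) below with $h=1$. The spectral gap condition is:

* **(SG)** There is a functional $\pi$ on $H^s(X)$ such that $\|P^nG-\pi(G)\|\le C\rho^n\|G\|$.

The spectral input of [BH, §6] is (SG), together with the bound $r(P_t)<1$ on the spectral radius for $t\ne0$.

**Theorem B.** *Assume (SG), and let $A$ be Hölder with exponent greater than $s$. There are constants $\bar a\in\mathbb R$ and $\sigma,\gamma_1,\gamma_2\ge0$ such that almost surely*
$$\limsup_n\frac{|m_n-n\bar a|}{\sqrt{2n\log\log n}}=\gamma_1,\qquad \limsup_n\frac{|\sigma_n^2-n\sigma^2|}{\sqrt{2n\log\log n}}=\gamma_2. \tag{1.2}$$

**(i)** *If $\sigma>0$, then (M), (L) and (G) hold. Hence Theorem A(a) applies.*

**(ii)** *If $r(P_t)<1$ for all real $t\neq0$, then $\sigma>0$ and Theorem A(b) applies.*

**(iii)** *Suppose $\sigma>0$ and $\gamma_1=0$. Then $(m_n,\sigma_n^2)$ may be replaced by $(n\bar a,n\sigma^2)$ in (1.1) whenever (1.1) holds. Moreover, almost surely,*
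$$\Delta_n:=\sup_x\big|\mathrm{vol}(S_n-n\bar a\le x\sigma\sqrt n)-\Phi(x)\big|=O(n^{-1/2+\varepsilon})\quad\text{for all }\varepsilon>0.$$
*If the maps preserve volume, then $\gamma_1=0$ automatically, and almost surely*
$$\limsup_n\sqrt{\frac n{\log\log n}}\;\Delta_n=\frac{\gamma_2}{2\sigma^2\sqrt{\pi e}}. \tag{1.3}$$

**(iv)** *If $\gamma_1>0$, then for every deterministic sequence $b_n$, the laws of $(S_n-b_n)/\sqrt n$ are almost surely not tight. If the maps have no common invariant probability measure, then $\gamma_1>0$ for all $A$ outside a proper linear subspace of $C^1(M)$.*

Part (iv) shows that random centring is needed for dissipative maps. This phenomenon is known in other settings [AA, HS].

To obtain all orders, put $W(\xi)=(1+|\xi|^{2s})^{-1}$. For a given $N$, write $F=f_\omega^N\times f_\omega^N$ and
$$\Gamma_N(z,\xi,\tau)=\mathbb E\Big[|\det D_zF|^{-1}\,W\big((D_zF^*)^{-1}(\xi+\tau\,d_z\hat S_N)\big)\Big],\qquad (z,\xi)\in T^*X,\ \tau\in\mathbb R.$$

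* **(E)** For some $N$ and some $\vartheta<1$, we have $\Gamma_N(z,\xi,1)\le\vartheta W(\xi)$ on $T^*X$.

**Theorem C.** *Let $A\in C^1(M)$, and assume (SG) and (E) with the same $s$. Then $r(P_t)<1$ for all real $t\ne0$, and (C) holds. Hence Theorem A(c) applies.*

No separate aperiodicity or variance assumption is needed. We now give a geometric criterion for these hypotheses, using four definitions.

* The law $\mu$ is *coexpanding on average* [DD1] if, for some $N$, the quantity $\mathbb E\log|((D_xf_\omega^N)^*)^{-1}\xi|$ has a positive infimum over unit covectors $(x,\xi)$.
* The two-point motion is *weakly mixing* if constants are the only $G\in L^2(X)$ such that, for some $\lambda\in\mathbb C$, $G\circ(f\times f)=\lambda G$ for $\mu$-a.e. $f$.
* An observable $A\in C^1(M)$ is *non-trapping* if every orbit in $T^*M$ of the semigroup generated by the following maps is unbounded:
$$(x,\xi)\mapsto\big(fx,\,(D_xf^*)^{-1}(\xi+d_xA)\big),\qquad f\in\operatorname{supp}\mu. \tag{1.4}$$
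* A *small perturbation* of $\mu$ is a compactly supported law that can be coupled with $\mu$ so that the two maps are uniformly $C^1$-close. It need not preserve volume.

**Corollary D.** *Let $\mu$ be volume preserving and coexpanding on average, with weakly mixing two-point motion.*

**(i)** *If $A$ is non-trapping, then Theorem C applies to $(\mu,A)$ and to all sufficiently $C^1$-small perturbations of this pair.*

**(ii)** *Suppose $\operatorname{supp}\mu$ contains the identity or is closed under inverses. Then $A$ is non-trapping whenever its critical set contains no orbit of the semigroup generated by $\operatorname{supp}\mu$. In particular, Theorem C applies to an open dense set of $A\in C^1(M)$.*

Section 5 shows that the rate in Theorem A(a) is attained and that the constant in (1.3) can be positive.

**Method.** We treat the frequencies $|t|\le n^{-1/2}\log n$ by quenched cumulants, in the tradition of [SS, BG]. The second-moment argument of [ALS, DD2, BH] is used only at larger frequencies, where its losses are harmless. For Theorem C we combine the Sobolev approach of [DD1] with the affine cotangent dynamics of Faure [Fa]. See [CF] for recent deterministic results based on that dynamics.

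## 2. Proof of Theorem A

Let $\hat p_{r,n}(t)=\int e^{itv}p_{r,n}(v)\,dv=e^{itm_n}Q_{r,n}(i\sigma_nt)e^{-\sigma_n^2t^2/2}$.

**Proposition 2.1.** *Under (M), (L) and (G), almost surely $\sigma_n^2\asymp n$ and, for every $r\geq 0$,*
$$\int_{\mathbb R}\big|\mathbf 1_{|t|\le\delta}\,\varphi_n(t)-\hat p_{r,n}(t)\big|\,\big(\sqrt n+|t|^{-1}\big)\,dt=O(n^{-(r+1)/2}). \tag{2.1}$$

*Proof.* By scaling, assume $|Y_j|\le1$. Put $\ell=\log n$ and $t_n=\ell/\sqrt n$.

**Step 1: cumulant bounds, uniformly in the order.** For $\mathbf j=(j_1,\dots,j_k)$, the joint cumulant is
$$\kappa(\mathbf j)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\mathbf E_\omega\prod_{i\in B}Y_{j_i}, \tag{2.2}$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. Since $\sum_{\mathcal P}|\mathcal P|!\le k^k$, we have $|\kappa(\mathbf j)|\le k^k$.

Let $k\ge2$, and let $g(\mathbf j)$ be the largest gap between consecutive entries of $\mathbf j$, arranged in increasing order. Split the indices at this gap, and replace each moment in (2.2) by the product of the moments of its two parts. The result is the joint cumulant of a family consisting of two independent nonempty subfamilies, so it is zero.

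By (M), each replacement changes a moment by at most $K^{k/2}\rho^{g(\mathbf j)/2}$ in $L^2(\mathbb P)$. Hence $\|\kappa(\mathbf j)\|_{L^2}\le k^kK^{k/2}\rho^{g(\mathbf j)/2}$. Interpolating with the uniform bound gives
$$\|\kappa(\mathbf j)\|_{L^p}\le(kK)^k\rho^{g(\mathbf j)/p},\qquad p\ge2. \tag{2.3}$$

We have $\kappa_{k,n}=\sum_{\mathbf j\in[0,n)^k}\kappa(\mathbf j)$, and at most $k!\,n(g+1)^{k-1}$ tuples have largest gap $g$. Using $\sum_g(g+1)^{k-1}x^g\le(k-1)!(1-x)^{-k}$, we obtain
$$\|\kappa_{k,n}\|_{L^p}\le n(Cpk^3)^k .$$
Take $p=2\ell$. By Markov's inequality, $|\kappa_{k,n}|$ exceeds $e^k$ times this bound with probability at most $n^{-2k}$. This is summable over $n\ge3$ and $k\ge2$. So almost surely, for all large $n$,
$$|\kappa_{k,n}|\le n(Ck^3\ell)^k\quad\text{for all }k\ge2. \tag{2.4}$$

In the stationary case, $|\kappa_{k,n}|$ is bounded by the $n$-th Birkhoff sum of $\sum_{\min\mathbf j=0}|\kappa(\mathbf j)|$. This function is integrable by (2.3). The ergodic theorem then gives (L), as claimed in §1.2.

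**Step 2: approximation for $|t|\le t_n$.** Let $D$ be the even integer in $[\ell^4,\ell^4+2)$. By (2.4), $|\kappa_{k,n}|\le nb^k$ for $2\le k\le D$, where $b=O(\ell^{13})$. Define the entire function
$$\Xi(z)=\exp\Big(\sum_{k=2}^D\frac{\kappa_{k,n}z^k}{k!}\Big)=\sum_{k\ge0}c_kz^k .$$
For $k\le D$ we have $c_k=\mathbf E_\omega(S_n-m_n)^k/k!$.

On the disc $|z|\le et_n$, the terms of the exponent with $k\ge3$ sum to $o(1)$. The term with $k=2$ is $O(\ell^2)$ by (L). Cauchy's estimate therefore gives $|c_k|t_n^k\le e^{O(\ell^2)-k}$ for all $k$.

Since $D$ is even, Taylor's formula gives
$$\Big|e^{-itm_n}\varphi_n(t)-\sum_{k<D}c_k(it)^k\Big|\le c_D|t|^D .$$
Hence, for large $n$ and $|t|\le t_n$,
$$|e^{-itm_n}\varphi_n(t)-\Xi(it)|\le2\sum_{k\ge D}|c_k||t|^k\le e^{-\ell^3}\,|t|/t_n. \tag{2.5}$$

**Step 3: the range $t_n\le|t|\le\delta$, and the variance.** By (G), the left side of (2.6) below has expectation $O(e^{-c\ell^2})$. By Markov's inequality and Borel–Cantelli, almost surely for large $n$,
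$$|\varphi_n(t_n)|^2+\int_{t_n\le|t|\le\delta}|\varphi_n(t)|^2\,dt\le e^{-c\ell^2/2}. \tag{2.6}$$
Together with (2.5), this gives
$$\exp\big(-\sigma_n^2\ell^2/(2n)+o(1)\big)=|\Xi(it_n)|\le2e^{-c\ell^2/4}.$$
Thus $\sigma_n^2\ge cn/3$ for large $n$, and so $\sigma_n^2\asymp n$.

By (L), $\kappa_{k,n}\sigma_n^{-k}=O(n^{-(k-2)/2})$. In particular, $Q_{r,n}$ has bounded degree and bounded coefficients for fixed $r$. By (2.6) and the Gaussian tail bound, the region $|t|\ge t_n$ contributes less than any power of $n$ to (2.1).

**Step 4: expansion of $\Xi$.** Fix $|t|\le t_n$, and put $w(\zeta)=\sum_{k=3}^D\zeta^{k-2}\kappa_{k,n}(it)^k/k!$. Then $\Xi(it)=e^{-\sigma_n^2t^2/2}e^{w(1)}$. For $|\zeta|\le n^{1/4}$ and large $n$,
$$|w(\zeta)|\le\sum_{k\ge3}n^{-(k-2)/4}(b\sqrt n|t|)^k\le\min(1,\sqrt n|t|).$$
Cauchy's estimate for $e^{w(\zeta)}-1$ on this disc gives
$$|e^{w(1)}-Q_{2r+1,n}(i\sigma_nt)|\le4\min(1,\sqrt n|t|)\,n^{-(r+1)/2}.$$
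The polynomial $Q_{2r+1,n}-Q_{r,n}$ has no constant term, and its coefficients are $O(n^{-(r+1)/2})$. Multiply these bounds by $e^{-\sigma_n^2t^2/2}(\sqrt n+|t|^{-1})$ and integrate over $|t|\le t_n$. Together with (2.5), this proves (2.1). ∎

*Proof of Theorem A.* For $R\ge\delta$, put $J_n(R)=\int_{\delta\le|t|\le R}|\varphi_n(t)|\,dt$. Esseen's smoothing inequality [Fe, XVI.3] and (2.1) give
$$\begin{aligned}\sup|F_n-\mathcal E_{r,n}|&\le C\int_{-R}^R\frac{|\varphi_n-\hat p_{r,n}|}{|t|}\,dt+\frac{C\sup|p_{r,n}|}{R}\\&=O\Big(n^{-(r+1)/2}+J_n(R)+\frac1{R\sqrt n}\Big),\end{aligned} \tag{2.7}$$
uniformly in $R$.

(a) Take $r=0$ and $R=\delta$.

(b) By (H) and Cauchy–Schwarz, $\mathbb E\sum_nnJ_n(R)^2<\infty$. So almost surely $J_n(R)=o(n^{-1/2})$ for every integer $R$. In (2.7), take $r=1$, let $n\to\infty$, and then let $R\to\infty$. This proves the expansion.

Subtracting the expansion at the two endpoints of an interval gives (1.1) for indicators. Approximation from above and below by step functions gives it for continuous $g$. In the integer case, Fourier inversion and (2.1) bound the error by $O(n^{-1}+J_n(\pi))$.

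(c) Take $R=e^{cn/4}$. By (C), $\mathbb EJ_n(R)=O(e^{-cn/4})$. So almost surely $J_n(R)\le e^{-cn/8}$ for large $n$, and (2.7) gives the first claim.

For the second, use Selberg's functions [Va]. These are continuous integrable functions $g_-\le\mathbf 1_I\le g_+$, with Fourier transforms supported in $[-R,R]$ and with $\|g_\pm-\mathbf 1_I\|_{L^1}=2\pi/R$. By Fourier inversion,
$$\Big|\mathbf E_\omega g_\pm(S_n)-\int g_\pm p_{r,n}\Big|\le\|g_\pm\|_{L^1}\int_{-R}^R|\varphi_n-\hat p_{r,n}|=O\big(|I|n^{-(r+2)/2}\big).$$
Also $\int|g_\pm-\mathbf 1_I|\,|p_{r,n}|=O(1/R)=O(|I|e^{-cn/8})$. The claim follows. ∎

## 3. Proof of Theorem B

Assume $|A|\le1$. Hölder functions of exponent greater than $s$ are bounded multipliers on $H^s$, and $\big\||G|\big\|\le\|G\|$. Since $P$ is power bounded by (SG),
$$\sup_{j\ge0}\int_XP^j|G|\le C\|G\|. \tag{3.1}$$
Let $T$ be the shift and $\mathcal F_j=\sigma(f_i:i<j)$. For $a\le j$, put $f^{a,j}=f_{j-1}\circ\dots\circ f_a$ and $\nu_j^a=f^{a,j}_*\mathrm{vol}$.

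**Lemma 3.1.** *There is $K$ with the following property. Let $w$ be an $\mathcal F_j$-measurable signed measure on $M$ with $w(1)=0$ and $|w|\le C_0\nu_j^a$. Let $g=\prod_{i=1}^kA\circ f^{j,j_i}$, where $j\le j_1\le\dots\le j_k$. Then*
$$\mathbb E[w(g)^2]\le C_0^2K^k\rho^{j_1-j}.$$

*Proof.* Let $\tilde A(x,y)=A(x)A(y)$ and
$$G=\tilde A\,P^{j_2-j_1}\big(\tilde A\cdots P^{j_k-j_{k-1}}\tilde A\big).$$
Then $\|G\|\le C^k$ and $\mathbb E[g(x)g(y)]=P^{j_1-j}G(x,y)$. Put $G'=P^{j_1-j}G-\pi(G)$. Since $g$ is independent of $\mathcal F_j$ and $w(1)=0$,
$$\mathbb E[w(g)^2]=\mathbb E\,(w\otimes w)(G')\le C_0^2\,\mathbb E\,(\nu_j^a\otimes\nu_j^a)(|G'|)=C_0^2\int_XP^{j-a}|G'|.$$
Now apply (3.1) and (SG). ∎

**Condition (M).** Let $V=Y_{j_1}\cdots Y_{j_l}$. Apply the lemma with $a=0$, $j=j_l$ and $w=f^{0,j}_*\big((V-\int V)\,\mathrm{vol}\big)$. Here $C_0=2$, and the covariance in (M) is of the form $w(g)$.

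**Cumulants as Birkhoff sums.** Fix $k\ge1$. For $a\le\min\mathbf j$, let $\kappa^a(\mathbf j)$ be the joint cumulant of the functions $A\circ f^{a,j_i}$ under volume.

Apply Lemma 3.1 with $j=a$ and $w=(f_{a-1})_*\mathrm{vol}-\mathrm{vol}$, whose density is uniformly bounded. This controls the change of each moment in (2.2), and gives
$$\|\kappa^{a-1}(\mathbf j)-\kappa^a(\mathbf j)\|_{L^2}\le C_k\rho^{(\min\mathbf j-a)/2}.$$
By (2.3), each of the two cumulants also has $L^2$ norm at most $C_k\rho^{g(\mathbf j)/2}$, where we put $g=0$ if $k=1$. One of $\min\mathbf j-a$ and $g(\mathbf j)$ is at least $(\max\mathbf j-a)/k$. Therefore
$$\|\kappa^{a-1}(\mathbf j)-\kappa^a(\mathbf j)\|_{L^2}\le C_k\rho^{(\max\mathbf j-a)/(2k)}. \tag{3.2}$$

Define
$$q^{(l)}=\sum_{\mathbf j\in[-l,0]^k,\ \max\mathbf j=0}\kappa^{-l}(\mathbf j).$$
This depends only on $f_{-l},\dots,f_{-1}$, and $\kappa_{k,n}=\sum_{j<n}q^{(j)}\circ T^j$. Use (3.2) for tuples in $[-l,0]^k$, and (2.3) for tuples containing both $-l-1$ and $0$. This gives
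$$\|q^{(l+1)}-q^{(l)}\|_{L^2}\le C_k(l+2)^k\rho^{l/(2k)}.$$
Also $|q^{(l)}|\le C_k(l+1)^k$. So $q^{(l)}$ converges to a limit $q$, almost surely and exponentially fast in every $L^p$ with $p<\infty$. Hence
$$\kappa_{k,n}=\sum_{j<n}q\circ T^j+O(1)\qquad\text{almost surely and in }L^1. \tag{3.3}$$
The ergodic theorem now gives (L). Set $\bar a=\mathbb Eq$ for $k=1$, and $\sigma^2=\mathbb Eq$ for $k=2$.

**Proof of (1.2).** We use Gordin's martingale decomposition. Put $\bar q=q-\mathbb Eq$. Since $q^{(j)}\circ T^j$ is independent of $\mathcal F_0$, the series
$$\chi=\sum_{j\ge0}\mathbb E[\bar q\circ T^j\mid\mathcal F_0]$$
converges in every $L^p$ with $p<\infty$. The function
$$\mathsf d=\chi\circ T-\mathbb E[\chi\circ T\mid\mathcal F_0]=\bar q+\chi\circ T-\chi$$
generates a stationary ergodic sequence of martingale differences. By Borel–Cantelli, $\chi\circ T^n=O(n^\varepsilon)$ almost surely. So
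$$\kappa_{k,n}-n\mathbb Eq=\sum_{j<n}\mathsf d\circ T^j+O(n^\varepsilon), \tag{3.4}$$
and the error term is bounded in $L^1$.

Stout's law of the iterated logarithm [St] states that such a sequence satisfies $\limsup_n|\sum_{j<n}\mathsf d\circ T^j|/\sqrt{2n\log\log n}=\|\mathsf d\|_{L^2}$ almost surely. This proves (1.2), with $\gamma_k=\|\mathsf d\|_{L^2}$ for $k=1,2$.

**Proof of (i).** We have $\psi_n(t)=\int_XP_t^n1$, and $t\mapsto P_t$ is analytic. Perturbation theory for a simple isolated eigenvalue [HH] gives
$$\psi_n(t)=\lambda(t)^n\beta(t)+O(\rho_1^n)$$
on a complex neighbourhood of $0$. Here $\lambda$ and $\beta$ are analytic, $\lambda(0)=\beta(0)=1$, and $\rho_1<1$.

By symmetry, $\psi_n'(0)=0$. By (3.3), $-\psi_n''(0)=2\mathbb E\sigma_n^2=2n\sigma^2+O(1)$. Hence $\lambda'(0)=0$ and $\lambda''(0)=-2\sigma^2$. If $\sigma>0$, then (G) follows for small $\delta$.

**Proof of (ii).** If $\sigma=0$, then $\psi_n(t)\ge1-t^2\mathbb E\sigma_n^2\ge1-Ct^2$ for all $n$. This contradicts $r(P_t)<1$ for small $t\ne0$. So $\sigma>0$. By norm continuity and compactness, $\|P_t^n\|$ decays exponentially, uniformly on compact subsets of $\mathbb R\setminus\{0\}$. This gives (H).

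**Proof of (iii).** By (3.4), $m_n-n\bar a=O(n^\varepsilon)$. By (1.2), $\sigma_n/(\sigma\sqrt n)=1+O(n^{-1/2+\varepsilon})$. These bounds justify the replacement in (1.1). By Theorem A(a),
$$\Delta_n=\sup_x\Big|\Phi\Big(\frac{x\sigma\sqrt n+n\bar a-m_n}{\sigma_n}\Big)-\Phi(x)\Big|+O(n^{-1/2}),$$
which gives the bound on $\Delta_n$.

If the maps preserve volume, then $m_n=n\bar a$ exactly. Since $\sup_x|\Phi((1+\eta)x)-\Phi(x)|=|\eta|/\sqrt{2\pi e}+O(\eta^2)$, we get
$$\Delta_n=\frac{|\sigma_n^2-n\sigma^2|}{2n\sigma^2\sqrt{2\pi e}}+O(n^{-1/2}).$$
Now (1.3) follows from (1.2).

**Proof of (iv).** Suppose tightness holds with positive probability. Since $\sigma_n^2=O(n)$, the sequence $(m_n-b_n)/\sqrt n$ is bounded by a common constant on a set of positive probability. By (3.4), $(m_n-n\bar a)/\sqrt n$ is bounded in $L^1$, so $(b_n-n\bar a)/\sqrt n$ is bounded. Then $(m_n-n\bar a)/\sqrt n$ is bounded with positive probability, and (1.2) forces $\gamma_1=0$.

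For $k=1$, the map $A\mapsto\mathsf d$ is linear, so $\{A:\gamma_1=0\}$ is a subspace. Suppose it is all of $C^1(M)$. The convergence of $q^{(l)}$ for a countable dense set of observables shows that $\nu_0^{-l}$ converges weakly, almost surely, to a probability measure $\nu_\omega$. It satisfies $\nu_{T\omega}=(f_0)_*\nu_\omega$, and $q=\nu_\omega(A)$.

Let $Ug=\int g\circ f\,d\mu(f)$. For $g\in C^1(M)$,
$$\nu_\omega(U^jg)=\mathbb E[\nu_{T^j\omega}(g)\mid\mathcal F_0]\longrightarrow\mathbb E\nu_\omega(g)\quad\text{in }L^2 .$$
For $A=g-Ug$, this gives $\chi=\nu_\omega(g)-\mathbb E\nu_\omega(g)$, and so $\mathsf d=\nu_{T\omega}(g)-\nu_\omega(Ug)$. By assumption this vanishes for every $g$. Iterating, $\nu_{T^j\omega}(g)=\nu_\omega(U^jg)$, whose variance tends to zero. By stationarity, $\nu_\omega$ is non-random. It is therefore invariant under every $f\in\operatorname{supp}\mu$. ∎

**Remark 3.2 (non-invertible maps, as in [BH, §7]).** Let the $f_j$ be i.i.d. nonsingular maps, let $A$ be bounded, and let $\mathcal L$ be the averaged transfer operator of $f\times f$. Suppose $\mathcal L$ has a spectral gap with simple eigenvalue $1$ on a Banach space $\mathcal B\ni1$ that embeds continuously in $L^1(X)$. Suppose also that multiplication by $A(x)$, multiplication by $A(y)$, and integration in either variable are bounded on $\mathcal B$. Then (1.2) and Theorem B(i)–(iii) hold, with $G\mapsto\mathcal L(e^{it\hat A}G)$ in place of $P_t$.

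Only the two uses of Lemma 3.1 need a new argument. Put $\Pi v=v-v(1)\mathrm{vol}$. Each measure $w$ used above is a combination, with coefficients bounded by $1$, of at most two measures $\Pi v$. Here $v=f^{a,j}_*(V\mathrm{vol})$, and $V$ is a product of at most $k$ factors $A\circ f^{a,i}$ with $a\le i\le j$. The density of $\mathbb E[v\otimes v]$ has $\mathcal B$-norm at most $C^k$, and its image under $\Pi\otimes\Pi$ has integral zero. So
$$\mathbb E[(\Pi v)(g)^2]\le\big\|\mathcal L^{j_1-j}(\Pi\otimes\Pi)\mathbb E[v\otimes v]\big\|_{L^1}\le K^k\rho^{j_1-j}.$$

## 4. High frequencies

### 4.1 Localisation

Let $d=\dim X$. For $0<h\le1$, define on $X$ or on $\mathbb R^d$
$$\|G\|_h^2=\int|G|^2+c_{d,s}\,h^{2s}\iint\frac{|G(z)-G(z')|^2}{\operatorname{dist}(z,z')^{d+2s}}\,dz\,dz'. \tag{4.1}$$
The constant is chosen so that on $\mathbb R^d$ this equals $(2\pi)^{-d}\int(1+|h\xi|^{2s})|\hat G(\xi)|^2d\xi$. In this section, Fourier transforms use the kernel $e^{-i\xi\cdot v}$.

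Let $|u|_h=\sup\{|u(G)|:\|G\|_h\le1\}$ be the dual norm. It suffices to consider complex measures $u$ with $L^2$ density, since they are dense in the dual. On $\mathbb R^d$,
$$|u|_h^2=(2\pi)^{-d}\int W(h\xi)|\hat u(\xi)|^2\,d\xi. \tag{4.2}$$
For vector-valued functions or measures, we sum the squared norms of the components.

**Lemma 4.1.**

**(a)** *Let $\Theta$ be a matrix-valued function with operator norm at most $1$ and Lipschitz constant $\Lambda$. Multiplication by $\Theta$ has norm at most $1+C(h\Lambda)^s$ for both $\|\cdot\|_h$ and $|\cdot|_h$.*

**(b)** *Let $\Psi:O\to O'$ be a $(1+\eta)$-bi-Lipschitz diffeomorphism between open subsets of $X$ or $\mathbb R^d$, with $\eta\le1$. If $\operatorname{supp}u$ lies at distance at least $r$ from the complement of $O$, then*
$$|\Psi_*u|_h\le\big(1+C\eta+C(h/r)^s\big)|u|_h .$$
*The last term is absent if $O=X$.*

*Proof.* (a) We have
$$|\Theta G(z)-\Theta G(z')|\le|G(z)-G(z')|+\min(2,\Lambda\operatorname{dist}(z,z'))\,|G(z')|,$$
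and
$$\int\min(2,\Lambda\operatorname{dist}(z,z'))^2\operatorname{dist}(z,z')^{-d-2s}\,dz\le C\Lambda^{2s}.$$
This proves the claim for $\|\cdot\|_h$. Duality gives it for $|\cdot|_h$.

(b) Choose a $(1/r)$-Lipschitz function $0\le\zeta\le1$ that equals $1$ on $\operatorname{supp}u$ and $0$ outside $O$. Then $\Psi_*u(G)=u(\zeta\cdot G\circ\Psi)$. Estimate $\|\zeta\cdot G\circ\Psi\|_h$ as in (a). Pairs with one point outside $O$ contribute only a term of the second kind. On $O$ and $O\times O$, changing variables by $\Psi$ costs a factor $1+C\eta$. ∎

Fix $N$, and put $\mathcal L_tu=F_*(e^{it\hat S_N}u)$. Then $(P_t^N)^*=\mathbb E\mathcal L_t$.

**Lemma 4.2.** *For every $\eta>0$, there are finitely many points $z_i$, smooth functions $\chi_i$ supported in small balls about $z_i$, and $h_0>0$ with the following property. Put $u_i=(\exp_{z_i}^{-1})_*(\chi_iu)$. For $h\le h_0$ and $|t|\le1/h$,*
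$$\sum_i|u_i|_h^2\le(1+\eta)|u|_h^2,$$
$$\mathbb E|\mathcal L_tu|_h^2\le(1+\eta)\sum_i(2\pi)^{-d}\int\Gamma_N(z_i,h\xi,ht)\,|\hat u_i(\xi)|^2\,d\xi .$$

*Proof.* Choose a small radius $r$ and smooth real functions $\chi_i$, supported in $B(z_i,r)$, with $\sum\chi_i^2=1$. We choose $r$ first and $h_0$ afterwards. All estimates are uniform in $\omega$, because $(F,\hat S_N)$ ranges over a $C^1$-compact set.

For the first inequality, apply Lemma 4.1(a) to the column $(\chi_i)$, and Lemma 4.1(b) to $\exp_{z_i}^{-1}$ on $B(z_i,2r)$.

For the second, Lemma 4.1(a) applied to the row $(\chi_i\circ F^{-1})$ gives
$$|\mathcal L_tu|_h^2\le(1+O_r(h^s))\sum_i|\mathcal L_t(\chi_iu)|_h^2 .$$
Fix $i$. Put $B=D_{z_i}F$ and $\alpha=d_{z_i}\hat S_N$, regarded as a linear function on $T_{z_i}X$. Let $O$ be the image under $B$ of the ball of radius $2r$ about $0$. On $O$, define
$$\Psi=F\circ\exp_{z_i}\circ B^{-1},\qquad R=(\hat S_N\circ\exp_{z_i}-\alpha)\circ B^{-1}.$$
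Then
$$\mathcal L_t(\chi_iu)=\Psi_*\big(e^{itR}\,B_*(e^{it\alpha}u_i)\big).$$

As $r\to0$, equicontinuity of the derivatives shows that $\Psi$ is $(1+o(1))$-bi-Lipschitz and that $\operatorname{Lip}R=o(1)$. Extend $R$ to the whole tangent space with the same Lipschitz constant. Since $h|t|\le1$, we have $h\operatorname{Lip}(e^{itR})=o(1)$.

By Lemma 4.1, removing $\Psi_*$ and $e^{itR}$ costs a factor arbitrarily close to $1$, once $r$ and then $h_0$ are small. Finally, (4.2) and a linear change of variables give
$$|B_*(e^{it\alpha}u_i)|_h^2=(2\pi)^{-d}\int|\det B|^{-1}\,W\big((B^*)^{-1}(h\xi+ht\alpha)\big)\,|\hat u_i(\xi)|^2\,d\xi .$$
Sum over $i$ and take expectations. ∎

### 4.2 Proof of Theorem C

Take $N$ and $\vartheta$ from (E). Choose $\eta$ so that $\vartheta_1^2:=(1+\eta)^3\vartheta<1$.

**Large $t$.** Let $|t|\ge1/h_0$, and take $h=1/|t|$. Since $W$ is even, (E) also holds with $\tau=-1$. Lemma 4.2 gives $\mathbb E|\mathcal L_tu|_h^2\le\vartheta_1^2|u|_h^2$. By Jensen's inequality and duality, $P_t^N$ has norm at most $\vartheta_1$ for $\|\cdot\|_h$. In particular, $r(P_t)<1$.

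For $j<N$, Lemma 4.1(a) gives $\|P_t^j1\|_h\le C$, uniformly in $t$. Therefore
$$\psi_n(t)\le\|P_t^n1\|_h\le C\vartheta_1^{\,n/N}\qquad\text{for all }|t|\ge1/h_0. \tag{4.3}$$

**Quasi-compactness.** Fix any real $t$, and fix $h\le h_0$ with $h|t|\le1$. The function $\Gamma_N$ is bounded. Also $\Gamma_N(z,\xi,\tau)/\Gamma_N(z,\xi,1)\to1$ as $|\xi|\to\infty$, uniformly in $z$ and $|\tau|\le1$. So $\Gamma_N(z,\xi,\tau)\le(1+\eta)\vartheta W(\xi)$ for large $|\xi|$.

Let $|u|_w=\sup\{|u(G)|:\|G\|_{C^1}\le1\}$. On bounded sets of $\xi$, we have $|\hat u_i(\xi)|\le C|u|_w$. Lemma 4.2 now gives
$$|(P_t^N)^*u|_h\le\big(\mathbb E|\mathcal L_tu|_h^2\big)^{1/2}\le\vartheta_1|u|_h+C_h|u|_w. \tag{4.4}$$
The operator $P_t$ is bounded on $C^1$. The embedding $C^1\subset H^s$ is compact, and so is its dual. By Hennion's theorem [HH], inequality (4.4) implies that $P_t^*$, and hence $P_t$, has essential spectral radius at most $\vartheta_1^{1/N}<1$.

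**Aperiodicity.** Suppose $r(P_t)\ge1$ for some $t\ne0$. Then $P_tH=\lambda H$ for some nonzero $H\in H^s$ and some $|\lambda|\ge1$. By (SG),
$$|\lambda|^n|H|\le P^n|H|\longrightarrow\pi(|H|)\quad\text{in }L^2 .$$
So $|\lambda|=1$, and we may normalise $H$ so that $|H|\le\pi(|H|)=1$.

Let $Z_n$ be the two-point Markov chain started from volume, with natural filtration $\mathcal G_n$. Each $Z_n$ has a bounded density. The process
$$\mathcal M_n=\lambda^{-n}e^{it\hat S_n}H(Z_n)$$
is a martingale bounded by $1$, and $E|\mathcal M_n|=\int P^n|H|\to1$. Its limit therefore satisfies $|\mathcal M_\infty|=1$ almost surely.

Choose an integer $k$ with $k|t|\ge1/h_0$. Since $H$ is bounded, $H^k\in H^s$. Since $r(P_{kt})<1$, for each fixed $j$ we have
$$\big|E[\mathcal M_n^k\mid\mathcal G_j]\big|=|P_{kt}^{\,n-j}H^k|(Z_j)\longrightarrow0\quad\text{in }L^1 .$$
Thus $E[\mathcal M_\infty^k\mid\mathcal G_j]=0$ for all $j$. This forces $\mathcal M_\infty=0$, a contradiction.

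Hence $r(P_t)<1$ for all $t\ne0$, and Theorem B(ii) applies. Its proof gives exponential decay of $\psi_n$ uniformly on $\delta\le|t|\le1/h_0$. Together with (4.3), this is (C). ∎

### 4.3 Proof of Corollary D

For smooth maps, the spectral gap and its stability go back to [DD1, BZ]. We include the short arguments needed in $C^1$.

**Condition (E).** Let $N$ be as in the definition of coexpansion. For bounded $y$ and small $p$, we have $e^{-py}\le1-py+Cp^2$. So for small $p=2s$ there is $\theta<1$ with
$$\mathbb E\,|((D_xf_\omega^N)^*)^{-1}\xi|^{-p}\le\theta|\xi|^{-p}\qquad(\xi\neq0).$$

Let $\mathcal Q$ be the Markov operator of $N$ random steps of (1.4). The translation parts of these affine maps are bounded. So, for $R$ large, the function $V(x,\xi)=\min(1,(R/|\xi|)^p)$ satisfies $\mathcal QV\le\frac{1+\theta}2V$ on $\{|\xi|\ge R\}$. On $\{|\xi|\le R\}$ we have $\mathcal QV\le1=V$. Hence the continuous functions $\mathcal Q^kV$ decrease with $k$.

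By non-trapping, each point of $\{|\xi|\le R\}$ is carried outside this set by some word. We may take the length of this word divisible by $N$: choose a word with a very large image and append fewer than $N$ letters. Nearby words have positive probability, so $\mathcal Q^kV<1$ at that point for some $k$. By compactness and monotonicity, there are $k$ and $\theta_1<1$ such that $\mathcal Q^kV\le\theta_1V$ on all of $T^*M$.

Consider now a two-point covector $(\xi,\xi')$. Both $\xi$ and $-\xi'$ evolve by (1.4), and $W(\xi,\xi')\asymp\min(V(\xi),V(-\xi'))$. The expectation of a minimum is at most the minimum of the expectations, and all Jacobians equal $1$. Hence $\Gamma_{lkN}(\cdot,\cdot,1)\le C\theta_1^lW$. This gives (E) for large $l$.

**Condition (SG).** The proof of (4.4) used only (E), so $P$ has essential spectral radius less than $1$. Suppose $PH=\lambda H$ with $|\lambda|\ge1$. Since $P$ is an average of unitary operators on $L^2$, strict convexity gives $H\circ(f\times f)=\lambda H$ for a.e. $f$. By weak mixing, $H$ is constant. So $P$ has spectral radius less than $1$ on the invariant subspace $\{\int G=0\}$, which is (SG).

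**Stability.** From now on, $N$ is as in (E). A small $C^1$ perturbation changes the covector $(D_zF^*)^{-1}(\xi+d_z\hat S_N)$ by $o(1)(1+|\xi|)$, and one plus the norm of this covector is comparable to $1+|\xi|$. So $\Gamma_N(\cdot,\cdot,1)$ changes by a factor $1+o(1)$, uniformly, and (E) persists.

Mark perturbed objects with a tilde. We have $\tilde F=\Psi\circ F$, where $\Psi$ is $(1+o(1))$-bi-Lipschitz. By Lemma 4.1(b) and (4.4) with $t=0$, there are fixed $\vartheta_2<1$ and $C$ such that, for all small perturbations,
$$|\tilde P^{*N}u|_h\le\vartheta_2|u|_h+C|u|_w .$$

Fix $n$ and let $\|G\|_{C^1}\le1$. The function $\tilde P^nG-P^nG$ is uniformly small in $C^0$ and bounded in $C^1$, so it is uniformly small in $H^s$. Thus, if $u(1)=0$, then $|\tilde P^{*n}u|_w\le(C\rho^n+o(1))|u|_h$. Iterating, for such $u$,
$$|\tilde P^{*kN}u|_h\le\Big(\vartheta_2^k+C\sum_{j<k}\vartheta_2^{k-1-j}\rho^{jN}+o(1)\Big)|u|_h .$$
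Choose $k$ large and then the perturbation small, so that the bracket is at most $1/2$. Then $\tilde P$ has spectral radius less than $1$ on $H^s$ modulo constants. Since $\tilde P1=1$, this gives (SG) and proves (i).

**Proof of (ii).** Suppose some orbit of (1.4) is bounded, and let $(y,\xi)$ be any point on it.

If the identity lies in $\operatorname{supp}\mu$, then $\xi+k\,d_yA$ is bounded in $k$. So $d_yA=0$.

If the support is closed under inverses, then applying $f$ and then $f^{-1}$ adds $d_y(A+A\circ f)$ to $\xi$, so this covector must vanish. Thus $d_{fy}A=-(D_yf^*)^{-1}d_yA$ along the whole orbit. It follows that $((D_yf_\omega^n)^*)^{-1}d_yA$ is bounded uniformly in $n$ and $\omega$. Coexpansion forces $d_yA=0$.

In both cases the critical set of $A$ contains an orbit. This proves the criterion.

For a nonempty open set $O\subset M$, the points whose orbit avoids $O$ form a closed forward-invariant set of volume less than $1$. Its indicator is invariant almost everywhere, so by weak mixing the set is null. Hence almost every orbit is dense.

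A Morse function has finitely many critical points. After composing it with a diffeomorphism close to the identity, all of them have dense orbits. So non-trapping observables are dense in $C^1(M)$, and (i) gives openness. ∎

## 5. Sharpness

On $M=\mathbb T^2$, let $\mu$ be uniform on the three maps
$$\mathrm{id},\qquad B_1=\begin{pmatrix}5&1\\4&1\end{pmatrix},\qquad B_2=\begin{pmatrix}6&1\\5&1\end{pmatrix}.$$
The two matrices are hyperbolic and have no common eigendirection. So their inverse transposes generate a noncompact, strongly irreducible group. By Furstenberg's theorem and [BL, Corollary III.3.4], $n^{-1}\mathbb E\log|((f^n_\omega)^*)^{-1}\xi|$ converges to a positive limit, uniformly in unit $\xi$. Thus $\mu$ is coexpanding on average. The two-point motion is weakly mixing because $B_1\times B_1$ is mixing.

Let $a(y)=\cos2\pi y+\cos4\pi y$, and let $Z\subset\mathbb T$ be its finite critical set. Choose $y_0\notin Z-Z-Z$, and put $A(x)=a(x_1-y_0)$. The numbers $x_1$, $5x_1+x_2$ and $6x_1+x_2$ cannot all lie in $Z+y_0$, because the first is the difference of the other two. So the critical set of $A$ contains no orbit, and Corollary D applies.

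Split $[0,n)$ into the maximal intervals on which $f_\omega^j$ is constant, and call their lengths $\ell_i$. Then
$$S_n(x)=\sum_i\ell_i\,a(k_i\cdot x-y_0),$$
where $k_i$ is the first row of the corresponding matrix. All entries are nonnegative, so $|k_{i+1}|\ge5|k_i|$. The function $a$ has only the frequencies $\pm1$ and $\pm2$. Hence all second and third mixed moments involving different $i$ vanish. Since $\int a^2=1$ and $\int a^3=3/4$,
$$\sigma_n^2=\sum_i\ell_i^2,\qquad \kappa_{3,n}=\tfrac34\sum_i\ell_i^3\ge\tfrac34n .$$

**The rate $n^{-1/2}$ is attained.** Theorem A(b) at $x=0$ gives $\liminf_n\sqrt n\,\sup|F_n-\Phi|>0$ almost surely.

**The factor $\sqrt{\log\log n}$ is necessary with deterministic normalisation.** Apart from the truncated last one, the $\ell_i$ are i.i.d. geometric random variables. So $\sigma^2=\mathbb E\ell_1^2/\mathbb E\ell_1$, and $\sigma_n^2-n\sigma^2=\sum_i(\ell_i^2-\sigma^2\ell_i)$. The classical law of the iterated logarithm gives
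$$\gamma_2^2=\frac{\operatorname{Var}(\ell_1^2-\sigma^2\ell_1)}{\mathbb E\ell_1}>0 .$$
So the constant in (1.3) is positive.

**Random centring is necessary.** Replace the identity by the time-$\varepsilon$ map of the gradient flow of a Morse function with no rational critical point. Every invariant probability measure of this map is carried by the finite critical set. A finitely supported $B_1$-invariant measure is carried by periodic points, which are rational. So the three maps have no common invariant probability measure.

For small $\varepsilon$, Corollary D and Theorem B(iv) give observables near $A$ for which Theorem A(c) holds and $\gamma_1>0$. For these observables, (SG) holds and $r(P_t)<1$ for all $t\neq0$, yet no deterministic centring gives a quenched CLT. In particular, the spectral input of [BH, §6] yields deterministically centred theorems only under the additional condition $\gamma_1=0$.
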